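\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LO}{\mathcal{LO}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tD}{\widetilde{\Delta}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{On the topological types of spaces of left-orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that every compact, metrizable, totally disconnected space is homeomorphic to an open and closed subset of the space of left-orderings of a group with three generators. Every countable ordinal occurs as the Cantor--Bendixson rank of such a space of orderings, and there are continuum many homeomorphism types. We also classify the spaces of left-orderings of groups having an attracting ordering: they are exactly the spaces homeomorphic to the one-point compactification of countably many copies of themselves.
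\end{abstract}

\vspace{0.4cm}
\noindent{\large\bf Introduction}
\vspace{0.5cm}

The set $\LO(G)$ of left-orderings of a countable left-orderable group carries a natural topology, due to Ghys and Sikora \cite{sikora}. With this topology it is a {\em Stone space}, by which we mean a non-empty, compact, metrizable, totally disconnected space. A basic problem of the theory is to decide which Stone spaces arise in this way.

For the subspace of Conradian orderings, Rivas \cite{rivas} gave a complete answer: if non-empty, it has $2^n$ points or is a Cantor set. Much less is known about $\LO(G)$. It is finite or uncountable \cite{linnell}, and the finite case is settled by Tararin's classification (see \cite{GOD}). It is a Cantor set for non-Abelian free groups \cite{navas}, free products \cite{free} and hyperbolic surface groups \cite{ABR}, and it is finite or a Cantor set for virtually solvable groups \cite{RT}. On the other hand, braid groups have isolated orderings \cite{DD}, and many further examples have been found (see for instance \cite{ito,MR,su}). Recall that the {\em Cantor--Bendixson rank} of a space is the ordinal number of times one has to remove its isolated points until none is left. We know of no group for which the rank of $\LO(G)$ had been shown to exceed one.

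Our first result says that, locally, there is no restriction at all, even for finitely generated groups.

\vspace{0.4cm}
\noindent{\bf Theorem A.} {\em For every Stone space $Y$, there are a group $G$ with three generators and a Cantor set $M\subset\LO(G)$ such that:

\noindent -- the complement of $M$ is a union of clopen subsets of $\LO(G)$, each homeomorphic to $Y$;

\noindent -- every neighborhood of a point of $M$ contains one of these subsets.

\noindent In particular, every countable ordinal is the Cantor--Bendixson rank of the space of left-orderings of a finitely generated group, and these spaces fall into continuum many homeomorphism types.}
\vspace{0.4cm}

Some repetition of $Y$ is in general unavoidable (see Remark \ref{obstruction}). Our second result determines the global types exactly for a class of groups containing those of Theorem A. We call a Stone space $X$ {\em self-similar} if it is homeomorphic to the one-point compactification of $X\times\N$. (This is a strong form of a notion used for spaces of ends in \cite{rafi}.) The {\em Conradian soul} of an ordering is the largest convex subgroup on which it is Conradian \cite{navas}. We call an ordering on a non-trivial group {\em attracting} if its Conradian soul is trivial and the closure of every conjugacy class in $\LO(G)$ contains either this ordering or its opposite.

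\vspace{0.4cm}
\noindent{\bf Theorem B.} {\em If a countable group $G$ has an attracting ordering, then $\LO(G)$ is self-similar. Conversely, every self-similar Stone space is homeomorphic to $\LO(G)$ for a group $G$ with three generators which has an attracting ordering.}
\vspace{0.4cm}

We do not classify the global types for arbitrary groups, and we do not know which spaces occur for finitely presented ones.

The groups are obtained by adding one homeomorphism $\iota$ to the lift to $\R$ of a triangle group. We arrange that every ordering is read off from the action at some base point, and that a certain element $c$ satisfies $c(x)\le x$, with equality exactly on a copy of $Y$. The orderings for which $c$ is nevertheless positive then form a clopen set homeomorphic to $Y$. The relation between rigid actions and isolated orderings is due to Mann and Rivas \cite{MR}, and the use of triangle groups to force the dynamics of a larger group goes back to Calegari \cite{calegari}. The difficulty here is that $\iota$ must be rigid, so that there are no other actions, and at the same time generic, so that point stabilizers carry no unwanted orderings. We achieve both by making $\iota$ normalize an increasing union of Schottky groups. Each of them leaves $\iota$ free off a Cantor set, while their union determines it completely.

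\section{Preliminaries}

\subsection{Spaces of orderings and crossings}

A basis of $\LO(G)$ is given by the clopen sets $V_{f_1,\ldots,f_k}$ of orderings for which all the $f_i$ are positive. The group $G$ acts on $\LO(G)$ by homeomorphisms, by conjugating positive cones. Passing to the opposite ordering is also a homeomorphism.

A {\em crossing} for $\preceq$ consists of elements $f,g$ and $u\prec w\prec v$ such that $g^nu\prec v$ and $f^nv\succ u$ for all $n\in\N$, while $f^Nv\prec w\prec g^{N'}u$ for some $N,N'\in\N$. We use two results of Navas and Rivas \cite[\S\S 1--2]{NR}. First, an ordering is non-Conradian if and only if it has a crossing. Second, if its Conradian soul is trivial, then for every $h\succ id$ there is a crossing with $id\preceq u\prec v\preceq h$.

\begin{lem}\label{disjoint}
{\em Every non-Conradian ordering $\preceq$ has a clopen neighborhood $V$ with infinitely many pairwise disjoint conjugates. If the Conradian soul of $\preceq$ is trivial, then $V$ can be chosen so that these conjugates lie in a prescribed neighborhood of $\preceq$.}
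\end{lem}

\begin{proof}
Take a crossing, and replace $f,g$ by powers so that $N=N'=1$. Put $u_0=f^3v$, $v_0=g^3u$, $f_0=f^2g$ and $g_0=g^2f$. Then $u\prec u_0\prec w\prec v_0\prec v$. Since $g[u_0,v_0]\subset(fv,v)$ and $f[u_0,v_0]\subset(u,gu)$, we have
$$u_0\prec f_0u_0\prec f_0v_0\prec g_0u_0\prec g_0v_0\prec v_0 .$$
Let $V$ be the set of orderings satisfying these inequalities. For each of them, $k_n=g_0^nu_0$ lies in $[u_0,v_0]$. After conjugation by $k_n$, an element $h$ is positive exactly when $hk_n$ was larger than $k_n$. Hence $g_0^nf_0g_0^{-n}$ is positive throughout $k_n(V)$ and negative throughout $k_m(V)$ for $m>n$. So these sets are pairwise disjoint.

If the soul is trivial and $V_{h_1,\ldots,h_k}$ is a neighborhood of $\preceq$, take the crossing between $id$ and $\min h_i$. Then $h_iu_0\succ v_0$ for all $i$. After adding these inequalities to the definition of $V$, we get $k_n(V)\subset V_{h_1,\ldots,h_k}$.
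\end{proof}

\subsection{From orderings to points of the circle}

Let $\Delta$ be the orientation-preserving $(3,3,5)$ triangle group. It is a cocompact Fuchsian group generated by two elements of order three. It has no element of order two, so none of its elements reverses a geodesic of $\mathbb H^2$. We identify $\partial\mathbb H^2$ with $S^1=\R/\Z$ so that one generator is a rigid rotation. The group $\tD$ of all lifts to $\R$ of elements of $\Delta$ then contains
$$z(x)=x+1\qquad\mbox{and}\qquad s(x)=x+2/3 .$$
We use the same letter for a homeomorphism commuting with $z$ and for the map it induces on $S^1$. All homeomorphisms of $\R$ and $S^1$ preserve orientation.

For a homeomorphism $\iota$ of $\R$ with $\iota^2=z$, we write $G=\langle\tD,\iota\rangle$ and $\overline G=G/\langle z\rangle$. The group $G$ is generated by three elements, each having a power in the central subgroup $\langle z\rangle$. Let $\Sigma$ be a torsion-free normal subgroup of finite index in $\Delta$. It is a closed surface group, and lifts of its standard generators satisfy
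\begin{equation}\label{euler}
\textstyle\prod_i[a_i,b_i]=z^e,\qquad |e|=|\chi(\Sigma)|\neq0 .
\end{equation}
In particular, $G$ has finite abelianization.

\begin{prop}\label{rigid}
{\em Suppose that, on the circle, $\iota$ normalizes a subgroup of $\Delta$ whose limit set is $S^1$. Then for every ordering $\preceq$ in $V_z\subset\LO(G)$ there is a point $x\in\R$, unique modulo $\Z$, such that $g(x)\ge x$ for all $g\succ id$. The resulting map $\pi\colon V_z\to S^1$ is continuous and equivariant. Restriction identifies $\pi^{-1}(x)$ with the set of left-orderings of the stabilizer of $x\in\R$ in $G$.}
\end{prop}

\begin{proof}
The elements lying between two powers of $z$ form a subgroup containing the generators, so $z$ is cofinal. Let $\rho$ be a dynamical realization of $\preceq$ (see \cite{GOD,ghys}). This is an action on $\R$ without global fixed points, with a point $t$ such that $\rho(g)(t)>t$ exactly when $g\succ id$. Since $\rho(z)$ has no fixed point, we may assume that it is the unit translation. So $\rho$ induces an action of $\overline G$ on $S^1$.

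By (\ref{euler}), the restriction of this action to $\Sigma$ has Euler number $e$. Matsumoto's theorem \cite{matsumoto} states that any two actions of a closed surface group on $S^1$ with the same extremal Euler number $\pm\chi(\Sigma)$ are semi-conjugate. The Fuchsian action being minimal, we obtain a continuous monotone map $h\colon S^1\to S^1$ of degree one such that $h\rho(\sigma)=\sigma h$ for all $\sigma\in\Sigma$.

\medskip
\noindent\underline{Claim.} Let $h,h'$ be continuous monotone maps of degree one which are equivariant in this sense under a subgroup $\Sigma'\le\Delta$ with limit set $S^1$. Then $h=h'$.

\medskip
The set $C=\{(h(y),h'(y))\}\subset S^1\times S^1$ is compact and $\Sigma'$-invariant. Let $\sigma\in\Sigma'$ be hyperbolic, with attracting and repelling points $\sigma^\pm$. Some point of $C$ has both coordinates different from $\sigma^-$. (Otherwise, by invariance, each point of $C$ would have every point of the infinite orbit $\Sigma'\sigma^-$ among its two coordinates.) Iterating $\sigma$ gives $(\sigma^+,\sigma^+)\in C$. Hence $C$ contains the diagonal. For all but countably many $p$, the set $h^{-1}(p)$ is a single point, and therefore $h=h'$ at that point. So $h$ is constant on each component of $\{h\ne h'\}$, and by symmetry so is $h'$. Since the two maps agree at the endpoints of such a component, the claim follows.

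\medskip
If $h$ is $\Sigma'$-equivariant and $g\in\overline G$ normalizes $\Sigma'$, the claim applies to $h'=g^{-1}h\rho(g)$. It shows first that $h$ is equivariant under $\Delta$, and then under $\iota$. A lift of $h$ to $\R$ thus satisfies $h\rho(g)=gh+n(g)$ for a homomorphism $n\colon G\to\Z$, which must be trivial. So $x=h(t)$ has the desired property.

For any such $x$, the inequality $g(x)>x$ implies $g\succ id$. Two points which are distinct modulo $\Z$ are moved in opposite directions by a lift of a suitable hyperbolic element, so $x$ is unique modulo $\Z$. The map $\pi$ is clearly equivariant, and it is continuous because its graph is closed. Finally, the signs of the elements that move $x$ are prescribed, and they can be completed by an arbitrary left-ordering of the stabilizer.
\end{proof}

\subsection{Schottky subgroups}\label{schottky}

A {\em Schottky group} is a subgroup $W\le\Delta$ given with generators $w_1,\ldots,w_k$ (possibly $k=0$) and pairwise disjoint closed arcs $D_i^\pm$ such that $w_i$ maps $S^1\setminus\operatorname{int}D_i^-$ onto $D_i^+$. We denote by $\Phi$ the complement of these arcs and by $\Lambda$ the limit set. Fix $o\in\mathbb H^2$. The following facts are classical.

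\smallskip
\noindent -- The group $W$ is free on the $w_i$, and $w\mapsto w(o)$ is a quasi-isometric embedding. The points of $\Lambda$ are the limits of infinite reduced words, and $\Lambda$ is compact and nowhere dense.

\noindent -- The action on $S^1\setminus\Lambda$ is free and properly discontinuous, with fundamental domain $\overline\Phi$. The translates of a compact subset of $S^1\setminus\Lambda$ accumulate only on $\Lambda$, and their diameters tend to zero.

\noindent -- Suppose that a homeomorphism $f$ satisfies $f(D_i^\pm)=D_{\theta(i)}^\pm$ for a permutation $\theta$. Then there is a unique homeomorphism which agrees with $f$ on $\Phi$ and conjugates each $w_i$ to $w_{\theta(i)}$. (The equivariant extension of $f|_{\overline\Phi}$ is a bijection of the dense set $S^1\setminus\Lambda$ preserving the cyclic order.)

\smallskip
We say that $W$ is {\em separated} if $a\Lambda\cap\Lambda=\emptyset$ for all $a\in\Delta\setminus W$. This is a form of malnormality, and the next lemma follows the usual way of producing malnormal subgroups from long words (compare \cite{kapovich}).

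\begin{lem}\label{separated}
{\em Let $W$ be a separated Schottky group and $J\subset\Phi$ a closed arc. Then one can add a generator $u\in\Delta$, with arcs in the interior of $J$, so that $W'=\langle W,u\rangle$ is a separated Schottky group.}
\end{lem}

\begin{proof}
The translates of the convex hull of $\Lambda$ form a locally finite family. Hence the geodesics with both endpoints in one translate of $\Lambda$ form a closed nowhere dense set of geodesics. Axes of elements of $\Delta$ are dense, and each $\Delta$-orbit of axes is closed and discrete. So there are two axes $L_1,L_2$, in different orbits and with endpoints in the interior of $J$, such that no non-trivial element preserving $L_1$ or $L_2$ is conjugate into $W$. Choose translations $g_1,g_2\in\Delta$ along them which are so long that $W^+=\langle W,g_1,g_2\rangle$ is a Schottky group whose four new arcs lie in the interior of $J$. For every $N\geq1$, the element $u=g_1^Ng_2^N$ has Schottky arcs in the interior of $J$. We show that $W'$ is separated for large $N$. All constants below are independent of $N$.

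For every $r$ there is $R$ with the following property: no geodesic segment longer than $R$ stays within distance $r$ both of a translate of some $L_j$ and of a different translate of $L_1$, $L_2$ or $W(o)$. Indeed, modulo the stabilizer of $L_j$, only finitely many translates come within distance $2r$ of $L_j$. If one of them did so along an unbounded set, then by the pigeonhole principle a non-trivial translation along $L_j$ would preserve another geodesic or be conjugate into $W$.

Suppose that $\xi=a\xi'$, where $a\in\Delta$ and $\xi,\xi'$ lie in the limit set of $W'$. Represent $\xi$ and $\xi'$ by infinite reduced words in the generators of $W'$. If both words contain only finitely many letters $u^{\pm1}$, then $\xi\in\gamma\Lambda$ and $\xi'\in\gamma'\Lambda$ with $\gamma,\gamma'\in W'$, and $a\in W'$ because $W$ is separated. By symmetry, we may therefore assume that the word of $\xi$ contains infinitely many.

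Expanding $u$ gives reduced words in the generators of $W^+$. After translating the second by $a$, they define two uniform quasi-geodesics converging to $\xi$. Both eventually stay uniformly close to a geodesic ray ending at $\xi$. Cut the words into syllables $g_1^{\pm N}$, $g_2^{\pm N}$ and maximal words in $W$, and project the endpoints of the syllables to the ray. This gives two coverings of a tail of the ray by segments. Each segment {\em follows} a translate of $L_1$, $L_2$ or $W(o)$, that is, it stays within a uniform distance $r$ of it. The segments following lines have length comparable to $N$, and of two consecutive segments at least one follows a line.

A letter $u^{\pm1}$ far out in the first word gives adjacent segments $\alpha,\beta$ following $\gamma L_1$ and $\gamma g_1^NL_2$, with $\gamma\in W'$. The segment $\alpha$ meets boundedly many segments of the second covering. So, for large $N$, it overlaps one of them, say $\alpha'$, in a length much larger than $R$ and $r$. Then $\alpha'$ follows the same line. Thus it comes from a letter $u^{\pm1}$, which gives adjacent segments $\alpha',\beta'$ following $a\gamma'L_1=\gamma L_1$ and $a\gamma'g_1^NL_2$, with $\gamma'\in W'$.

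No element of $\Delta$ reverses $L_1$, so $\beta$ and $\beta'$ lie on the same side of $\alpha\cap\alpha'$. Both $\alpha\cap\beta'$ and $\alpha'\cap\beta$ have length at most $R$. Hence $\beta$ and $\beta'$ begin within distance $R$ of each other, and so they follow the same line. Therefore $\gamma^{-1}a\gamma'$ fixes the endpoints of the two distinct geodesics $L_1$ and $g_1^NL_2$. It is thus trivial, and $a\in W'$.
\end{proof}

\section{Construction of the group}

Fix a Stone space $Y$. Let $Z_0$ be the union of the limit sets of all Schottky groups. It is meager and $\Delta$-invariant, and it contains the fixed points of all non-trivial elements of $\Delta$. The set of pairs $(x,y)$ with $x\in Z_0$ or $y\in\Delta x$ is meager. By the Kuratowski--Mycielski theorem \cite[Theorem 19.1]{kechris}, the interval $(0,1/10)$ contains a Cantor set no two distinct points of which form such a pair. We embed $Y$ in this Cantor set. Thus
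\begin{equation}\label{Y}
aY\cap Y=\emptyset\ \mbox{ for all } a\in\Delta\setminus\{id\},\qquad \Delta Y\cap Z_0=\emptyset .
\end{equation}

Let $\T$ be the set of homeomorphisms $\iota$ of $\R$ such that $\iota^2=z$ and $\iota\le s$, with equality exactly on $Y+\Z$. This set is non-empty. Indeed, put $\iota(0)=1/2$ and $\iota(1/2)=1$, let $\iota(x)=s(x)-\frac12\operatorname{dist}(x,Y)$ on the convex hull of $Y$, and interpolate affinely on the rest of $[0,1/2]$. There we have $x+1/3<\iota(x)\le x+2/3$, so the extension determined by $\iota^2=z$ belongs to $\T$.

We write $c=s^{-1}\iota$. A circle homeomorphism {\em changes sign} at a fixed point $x$ if its lift with fixed points moves points in both directions in every neighborhood of $x$. This property is not affected by passing to a non-zero power. The aim of this section is to prove the following.

\begin{prop}\label{main}
{\em There exists $\iota\in\T$ such that:

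\noindent (a) on the circle, $\iota$ normalizes a subgroup of $\Delta$ with limit set $S^1$;

\noindent (b) all point stabilizers in $\overline G$ are locally cyclic;

\noindent (c) every non-trivial element of $\overline G$ changes sign at each of its fixed points outside $\overline GY$.}
\end{prop}

\subsection{Finite stages}

A {\em system} $S$ is a finite list of pairs $u_i,v_i\in\Delta$ and of closed arcs $D_i^\pm$ such that $u_i$ maps $S^1\setminus\operatorname{int}D_i^-$ onto $D_i^+$. Let $\T_S$ be the set of $\iota\in\T$ such that, on the circle, $\iota u_i\iota=v_i$ and the arcs $D_i^\pm,\iota D_i^\pm$ are pairwise disjoint. The square roots of $z$ form a complete space for the uniform distance, and $\T_S$ is a $G_\delta$ subset of it. Hence $\T_S$ is a Baire space.

If $\T_S\ne\emptyset$, then $W=\langle u_i,v_i\rangle$ is a Schottky group. We call $S$ {\em admissible} if, in addition, $W$ is separated. The empty system is admissible.

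Let $S$ be admissible and $\iota\in\T_S$. On the circle, $B=W\cup W\iota$ is a group isomorphic to $W\rtimes\Z/2\Z$. The open dense set
$$O=S^1\setminus(\Lambda\cup WY\cup WsY)$$
does not depend on $\iota$. It is $B$-invariant because $\iota$ exchanges $Y$ and $sY$. Non-trivial circle homeomorphisms of finite order have no fixed points, so $B$ acts freely and properly discontinuously on $S^1\setminus\Lambda$, and in particular on $O$. We say that a finite family of closed arcs in $O$ is {\em wandering} if all their $B$-translates are pairwise disjoint.

Let $J$ be a wandering arc and $h$ a homeomorphism supported in $J$. Extend $h$ to a homeomorphism $\hat h$ supported in $WJ$ and commuting with $W$, and put $\iota^h=\hat h^{-1}\iota\hat h$. This is again a square root of $z$ conjugating $u_i$ to $v_i$, and
\begin{equation}\label{perturb}
\iota^h=\iota h\ \mbox{ on } J,\qquad \iota^h=\iota\ \mbox{ outside } BJ .
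\end{equation}
If $h$ is close to the identity, then $\iota^h$ is close to $\iota$. It then belongs to $\T_S$, since the closure of $BJ$ is a compact set disjoint from $Y$.

\begin{lem}\label{extend}
{\em Let $S$ be admissible, $\iota\in\T_S$, and $I$ an open arc. There are an admissible system $S'\supset S$ whose limit set meets $I$, and an element $\iota'\in\T_{S'}$ as close to $\iota$ as we wish.}
\end{lem}

\begin{proof}
The translates of $\Phi$ have dense union, so there are $w\in W$ and a wandering arc $J_0\subset\Phi\cap wI$. Let $J\subset J_0$ be a very short closed arc. Note that $\iota J\subset\Phi$. By two applications of Lemma \ref{separated}, we find $u$ with arcs $D^\pm$ inside $J$, and $v$ with arcs $E^\pm$ inside $\iota J$, such that $\langle W,u,v\rangle$ is separated. Its limit set meets $J$, hence $I$. Replacing $v$ by $v^{-1}$ if necessary, there is $h$ supported in $J$ with $\iota h(D^\pm)=E^\pm$.

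The map $\iota^h$ exchanges $D^\pm$ with $E^\pm$ and $D_i^\pm$ with $\iota D_i^\pm$. By \S\ref{schottky}, there is a circle homeomorphism $\iota'$ which agrees with $\iota^h$ off these arcs and exchanges, by conjugation, $u$ with $v$ and $u_i$ with $v_i$. By uniqueness it is an involution. It agrees with $\iota$ on $\Phi\setminus(J\cup\iota J)$, and hence, by equivariance and continuity, outside $BJ$. So the distance from $\iota$ to $\iota'$ is at most the largest length of a $B$-translate of $J$, which tends to zero as $J$ shrinks. Since $s-\iota$ has a positive minimum on the closure of $BJ_0$, the lift of $\iota'$ close to $\iota$ belongs to $\T$ when $J$ is short enough. Let $S'$ be obtained by adding $u$, $v$ and $D^\pm$ to $S$.
\end{proof}

\subsection{Generic stabilizers}

Fix an admissible system $S$. The amalgamated product $\Gamma_S=\Delta*_W(W\rtimes\Z/2\Z)$ depends only on $S$, and each $\iota\in\T_S$ defines an action of it on the circle. We regard $c$ as an element of $\Gamma_S$. Below, {\em generic} means outside a meager subset of $\T_S$.

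\begin{lem}\label{generic}
{\em For generic $\iota\in\T_S$, every point stabilizer in $\Gamma_S$ is trivial or infinite cyclic. Moreover, if $g\in\Gamma_S$ has a fixed point at which it does not change sign, then some non-zero power of $g$ is conjugate to a (possibly trivial) power of $c$.}
\end{lem}

\begin{proof}
A {\em word} is an expression $\sigma=a_n\iota a_{n-1}\cdots\iota a_0$ with $n\ge0$ and $a_i\in\tD$. Its {\em trace} at $x$ is the list of the $n$ points of $S^1$ to which $\iota$ is applied in computing $\sigma(x)$. Its trace on an arc is the corresponding list of arcs. We call $\sigma$ a {\em cycle} at $x$ if $n\ge1$, $\sigma(x)=x$ in $\R$, and the trace at $x$ consists of points of $O$ in distinct $B$-orbits.

\medskip
\noindent\underline{Claim 1.} For generic $\iota$, every cycle at a point $x$ changes sign at $x$.

\medskip
Fix $\sigma$ with $n\geq 1$ and closed rational intervals $I'\subset\operatorname{int}I$. The set $\U$ of those $\iota$ for which the trace of $\sigma$ on $I$ is a wandering family is open, by proper discontinuity. Consider the open condition
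\begin{equation}\label{signs}
\sigma\mbox{ has no fixed point in } I',\ \mbox{ or }\ \sigma-id\mbox{ takes both signs on } I .
\end{equation}
It is dense in $\U$. Indeed, by (\ref{perturb}) we can precompose $\sigma|_I$ with any small homeomorphism supported in $I$. If there is a fixed point in $I'$, we push it to the right. If a fixed point remains in $I'$, we push it to the left by a much smaller amount. So a generic $\iota$ satisfies (\ref{signs}) for all $(\sigma,I,I')$ such that $\iota\in\U$. If $\sigma$ is a cycle at $x$, this applies to arbitrarily small intervals around $x$, and the claim follows.

\medskip
The set $Z=Z_0\cup\Delta Y$ is a countable union of compact nowhere dense sets $K_m$, which do not depend on $\iota$. Given a $B$-orbit $\omega\subset O$, we say that $x$ is {\em anchored off} $\omega$ if there is a word $\tau$ such that either $\tau(x)\in Z$ or some word $\sigma$ is a cycle at $\tau(x)$, and the traces involved lie in $O\setminus\omega$.

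\medskip
\noindent\underline{Claim 2.} For generic $\iota$, there is no $p\in O$ such that both $p$ and $\iota p$ are anchored off $Bp$.

\medskip
Fix closed rational arcs $J'\subset\operatorname{int}J$ and two sets of anchoring data, each of the form $(\tau,K_m)$ or $(\tau,\sigma)$. We use the first with starting points in $J$ and the second with starting points in $\iota J$. Let $\U$ be the open set of those $\iota$ for which $J$ is wandering, all the resulting traces lie in $O\setminus BJ$, and the trace of each word $\sigma$ involved is a wandering family. Let $E$ be the compact set of $x\in J$ satisfying the first anchoring condition, that is, $\tau(x)\in K_m$ or $\sigma\tau(x)=\tau(x)$. Define $E'\subset\iota J$ in the same way from the second.

The condition $\iota(E\cap J')\cap E'=\emptyset$ is open in $\U$, by compactness of $J'$. To see that it is dense, take $\iota\in\U$ satisfying Claim 1. Then $E$ and $E'$ are nowhere dense. By (\ref{perturb}), they do not change when $\iota$ is replaced by $\iota^h$ with $h$ supported in $J$. Cover $E\cap J'$ by finitely many disjoint short open arcs in $J$. In each of them, let $h$ squeeze the corresponding part of $E\cap J'$ into a gap of $\iota^{-1}E'$. Then $\iota^h$ satisfies the condition. There are only countably many choices of data, and a point $p$ as in the statement would violate the condition for one of them. This proves the claim.

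\medskip
Now let $\iota$ satisfy both claims, and let $H$ be the stabilizer of a point $x$ in $\Gamma_S$. By Bass--Serre theory \cite{serre}, $H$ is the fundamental group of a connected bipartite graph of groups. Its vertices are the $\Delta$-orbits and the $B$-orbits in $\Gamma_Sx$, its edges are the $W$-orbits, and the groups attached to them are the point stabilizers. A $B$-orbit $Bp\subset O$ has trivial group and valence two. We regard it as a single {\em free edge} joining $\Delta p$ to $\Delta\iota p$. We call {\em clusters} the components left after removing the free edges. They are of three kinds.

\smallskip
\noindent -- A single $\Delta$-orbit contained in $O$. Its group is trivial or generated by a hyperbolic element.

\noindent -- The cluster of a point $p\in Y$. By (\ref{Y}), the part of $\Delta p$ outside $O$ is $Wp\cup Wsp=Bp$, and all stabilizers involved are trivial. The cluster has two vertices and two edges, so its group is $\Z$.

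\noindent -- The cluster of a point $p\in\Lambda$. Since $W$ is separated and (\ref{Y}) holds, the part of $\Delta p$ outside $O$ is $Wp$, and $p$ has the same stabilizer in $\Delta$ and in $W$. The same is true of $\iota p$. So the group of the cluster is the stabilizer of $p$ in $B$. It is torsion-free and contains the cyclic stabilizer in $W$ with index at most two. Hence it is trivial, or it is infinite cyclic and contains a hyperbolic element.

\smallskip
Call a cluster {\em marked} if it meets $Z$, in which case all its points lie in $Z$. An unmarked cluster is a single $\Delta$-orbit with trivial group. Let $\mathcal G$ be the graph whose vertices are the clusters and whose edges are the free edges. Define the {\em weight} of a connected subgraph as its first Betti number plus its number of marked vertices.

We claim that $\mathcal G$ has weight at most one. Otherwise, take a minimal finite connected subgraph of weight at least two, and remove from it any edge $Bp$. By minimality, each of the one or two remaining components has positive weight. So each end of the removed edge is joined, avoiding this edge and passing only through unmarked clusters, to a marked cluster or to an embedded circuit of unmarked clusters. Thus $p$ and $\iota p$ are anchored off $Bp$, contrary to Claim 2.

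The group $H$ is the free product of the groups of the clusters and of $\pi_1(\mathcal G)$, so it is trivial or infinite cyclic. In the latter case it contains a conjugate of a cycle, of a hyperbolic element, or of $c$. In the first two cases, all its non-trivial elements change sign at $x$. In the third, each of its elements has a non-zero power conjugate to a power of $c$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Proposition \ref{main}]
List as $\U_1,\U_2,\ldots$ the following open conditions on a square root $\iota$ of $z$:

\smallskip
\noindent -- for each pair of words, that they have no common fixed point on $S^1$;

\noindent -- for each word $\sigma$ and closed rational intervals $I'\subset\operatorname{int}I$, condition (\ref{signs});

\noindent -- for each closed rational interval disjoint from $Y+\Z$, that $\iota<s$ on it.

\smallskip
\noindent Let $I_1,I_2,\ldots$ be a basis of open arcs. Using Lemma \ref{extend} and then Lemma \ref{generic} at each step, we choose admissible systems $S_1\subset S_2\subset\cdots$, elements $\iota_m\in\T_{S_m}$, and nested closed balls centered at the $\iota_m$, with positive radii tending to zero, as follows. The limit set of $S_m$ meets $I_m$. The map $\iota_m$ satisfies the conclusions of Lemma \ref{generic}. The $m$-th ball lies in every $\U_j$, $j\le m$, that contains $\iota_m$.

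Let $\iota=\lim\iota_m$. If $\iota$ fails one of the conditions $\U_j$, then so does $\iota_m$ for every $m\ge j$. In particular, $\iota\in\T$. Moreover, $\iota$ satisfies all the relations $\iota u_i\iota=v_i$. This gives (a), and shows that $\overline G$ is a quotient of every $\Gamma_{S_m}$.

If two words have a common fixed point for $\iota$, they also have one for $\iota_m$ when $m$ is large. They then generate a cyclic subgroup of $\Gamma_{S_m}$, hence of $\overline G$. This gives (b).

Finally, suppose that a non-trivial $g\in\overline G$ fixes $x$ without changing sign. A word representing the lift of $g$ with fixed points fails (\ref{signs}) for suitable $I,I'$. It therefore fails (\ref{signs}) for $\iota_m$ when $m$ is large. By Lemma \ref{generic}, a non-zero power of $g$ is conjugate to some $c^k$ in $\Gamma_{S_m}$, hence in $\overline G$. Since $g$ has infinite order, $k\ne0$. As the fixed set of $c^k$ is $Y$, we get $x\in\overline GY$. This gives (c).
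\end{proof}

\section{Proof of Theorem A}\label{A}

Let $\iota$ be given by Proposition \ref{main}, let $G=\langle\tD,\iota\rangle$, and let $\pi\colon V_z\to S^1$ be the map of Proposition \ref{rigid}. The stabilizer in $G$ of a point of $\R$ embeds in the corresponding stabilizer in $\overline G$, so it is torsion-free and locally cyclic. Hence the corresponding fiber of $\pi$ has one point if the stabilizer is trivial, and two points otherwise.

We have $c(x)\le x$, with equality exactly on $Y+\Z$. So $\pi$ maps the clopen set $V_{z,c}$ into $Y$. Over each point of $Y$, exactly one of the two orderings makes $c$ positive. Thus $\pi\colon V_{z,c}\to Y$ is a continuous bijection, hence a homeomorphism. We call {\em sheets} the conjugates of $V_{z,c}$ and their opposites, and we let $M$ be the complement of their union. It is a closed set.

\begin{lem}\label{arc}
{\em Every neighborhood of an ordering $\preceq$ in $M\cap V_z$ contains $\pi^{-1}(I)$ for some open arc $I$.}
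\end{lem}

\begin{proof}
Let $x=\pi(\preceq)$, and let $f_1,\ldots,f_k$ be positive elements. It suffices to find a point that all of them move to the right, since we may then take for $I$ a small arc around it. The $f_i$ that do not fix $x$ move all points near $x$ to the right. The others, if any, are positive powers of a single element $g\succ id$ fixing $x$. So we need points arbitrarily near $x$ that $g$ moves to the right.

If $x\notin\overline GY$, they exist by Proposition \ref{main}(c). Suppose that $x\in\gamma Y$. Then $c'=\gamma c^{-1}\gamma^{-1}$ fixes $x$, and it is positive because $\preceq$ does not lie in $\gamma(V_{z,c})$. Hence $g$ and $c'$ have a common positive power. It remains to note that $c'$ moves to the right every point outside a nowhere dense set.
\end{proof}

For every open arc $I$, some element of $\Delta$ maps $Y$ into $I$, so $\pi^{-1}(I)$ contains a sheet. It also contains infinitely many points of $M$, because $\overline GY$ is meager. By Lemma \ref{arc} and its counterpart for the opposite orderings, $M$ is a non-empty closed set without isolated points, and every neighborhood of one of its points contains a sheet. This proves the first part of Theorem A. Its last two assertions are verified in Examples \ref{rank} and \ref{types}. \hfill$\square$

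\section{Proof of Theorem B}

We will use the following observation. If $C$ is a clopen subset of a Stone space $X$, then
\begin{equation}\label{swindle}
C\sqcup(X\times\N)\cong X\times\N ,
\end{equation}
since both sides consist of countably many copies of $C$ and of $X\setminus C$.

\subsection{On groups with an attracting ordering}

Let $\preceq$ be an attracting ordering on $G$, and write $X=\LO(G)$. Given a neighborhood $U$ of $\preceq$, Lemma \ref{disjoint} provides a clopen neighborhood $V$ of $\preceq$ with infinitely many disjoint conjugates in $U$. Since $\preceq$ is attracting, the conjugates of $V$ and their opposites cover $X$. By compactness, $X$ is a finite disjoint union of clopen sets, each homeomorphic to a clopen subset of $V$. Hence $U$ contains a clopen copy of $X$ which avoids $\preceq$.

We may therefore choose a basis of clopen neighborhoods $X=U_0\supset U_1\supset\cdots$ of $\preceq$ such that $U_n\setminus U_{n+1}\cong X\sqcup C_n$, with $C_n$ clopen in $X$. Allot infinitely many of these copies of $X$ to each $C_n$ and apply (\ref{swindle}). This shows that $X\setminus\{\preceq\}\cong X\times\N$, so $X$ is self-similar.

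\subsection{On self-similar spaces}

Let $X$ be self-similar, with point at infinity $\infty$. By (\ref{swindle}), $X\sqcup C\cong X$ for every clopen $C\subset X$. In particular, $X\sqcup X\cong X$. Moreover, every clopen neighborhood of $\infty$ contains a clopen copy of $X$, and so is homeomorphic to $X$.

Let $G$ and $M$ be given by Theorem A for $Y=X$. For clopen sets $U\subset\LO(G)$ and $U'\subset X$, write $U\sim U'$ if either $U\cong U'$, or $U$ meets $M$ and $U'\cong X$. Then $\LO(G)\sim X$, and the empty set is related only to itself. By Vaught's back-and-forth criterion \cite[Theorem 5.15]{koppelberg}, to prove that $\LO(G)\cong X$ it suffices to check the following: if $U\sim U'$, then every partition of one of these sets into two clopen sets can be matched by a partition of the other, with $U_i\sim U_i'$ for $i=1,2$. This is clear when $U\cong U'$. So assume that $U$ meets $M$ and $U'\cong X$.

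\smallskip
\noindent -- If $U=U_1\sqcup U_2$ and both parts meet $M$, use $X\cong X\sqcup X$.

\noindent -- If $U=U_1\sqcup U_2$ and $U_1$ avoids $M$, then $U_1$ is covered by finitely many sheets. So it is homeomorphic to a clopen subset of $X$, and we use $X\cong U_1\sqcup X$.

\noindent -- If $U'=U_1'\sqcup U_2'$, then one part, say $U_2'$, is homeomorphic to $X$. Take for $U_1$ a clopen copy of $U_1'$ in a sheet contained in $U$, and let $U_2=U\setminus U_1$.

\smallskip
It remains to find an attracting ordering on $G$. By Proposition \ref{main}(c), non-trivial elements have nowhere dense fixed sets, so some $x\in\R$ has trivial stabilizer. The ordering $\preceq$ over $x$ belongs to $M$. By Lemma \ref{arc} and the minimality of the action of $\Delta$, it lies in the closure of every conjugacy class in $V_z$.

Let $C$ be a non-trivial $\preceq$-convex subgroup. The convex hull of $C(x)$ is an open interval which each element of $G$ either preserves or moves off itself. All orbits are dense in $\R$, so this interval has no endpoint, and $C=G$. Finally, $\preceq$ is not Conradian, since a non-trivial finitely generated group with a Conradian ordering has infinite abelianization \cite{conrad}. So the Conradian soul of $\preceq$ is trivial. \hfill$\square$

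\section{Some examples}

We write $G_Y$ for a group given by \S\ref{A}.

\begin{ex}
If $Y$ is a point, the sheets are exactly the isolated orderings of $G_Y$. They are dense in $\LO(G_Y)$, and any two of them are conjugate, up to passing to the opposite ordering.
\end{ex}

\begin{ex}\label{rank}
Since $M$ is perfect and the sheets are open, the $\alpha$-th derived set of $\LO(G_Y)$ is the union of $M$ and of the $\alpha$-th derived sets of the sheets. So $\LO(G_Y)$ and $Y$ have the same Cantor--Bendixson rank. The Cantor set has rank $0$, and the ordinal space $\omega^\beta+1$ has rank $\beta+1$. For a countable limit ordinal $\alpha$, take the disjoint union of the spaces $\omega^\beta+1$, $\beta<\alpha$, and of countably many Cantor sets. Its one-point compactification has rank $\alpha$. Thus all countable ordinals occur.
\end{ex}

\begin{ex}\label{types}
For $n\ge1$, let $X_n=\LO(G_Y)$ with $Y=\omega^{n-1}+1$. Its perfect kernel is $M$, and every clopen neighborhood of a point of $M$ has rank $n$. For an infinite set $P$ of positive integers, let $Y_P$ be the one-point compactification of $\bigsqcup_{n\in P}X_n$. Then $P$ can be recovered from the topology of $\LO(G_{Y_P})$: it is the set of integers $n$ for which some point of the perfect kernel has all its small clopen neighborhoods of rank $n$. This gives continuum many homeomorphism types.
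\end{ex}

\begin{rem}\label{obstruction}
Let $G$ be any countable group with infinitely many left-orderings. Its Conradian orderings lie in the perfect kernel of $\LO(G)$. Indeed, by \cite[Theorems A and B]{rivas}, if there are any, then either they form a perfect set or $G$ is solvable, and in the second case $\LO(G)$ is a Cantor set \cite{RT}. By Lemma \ref{disjoint}, every point outside the perfect kernel therefore has a neighborhood that is repeated infinitely often. For instance, the disjoint union of a Cantor set and a non-empty finite set is never a space of left-orderings, although by Theorem A it is a clopen subset of one.
\end{rem}

\begin{small}
\begin{thebibliography}{99}

\bibitem{ABR} {\sc J. Alonso, J. Brum \& C. Rivas.} Orderings and flexibility of some subgroups of $\mathrm{Homeo}_+(\R)$. {\em J. London Math. Soc.} {\bf 95} (2017).

\bibitem{calegari} {\sc D. Calegari.} Dynamical forcing of circular groups. {\em Trans. Amer. Math. Soc.} {\bf 358} (2006).

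\bibitem{conrad} {\sc P. Conrad.} Right-ordered groups. {\em Michigan Math. J.} {\bf 6} (1959).

\bibitem{GOD} {\sc B. Deroin, A. Navas \& C. Rivas.} {\em Groups, orders, and dynamics.} arXiv:1408.5805.

\bibitem{DD} {\sc T. Dubrovina \& N. Dubrovin.} On braid groups. {\em Sb. Math.} {\bf 192} (2001).

\bibitem{ghys} {\sc \'E. Ghys.} Groups acting on the circle. {\em Enseign. Math.} {\bf 47} (2001).

\bibitem{ito} {\sc T. Ito.} Construction of isolated left orderings via partially central cyclic amalgamation. {\em Tohoku Math. J.} {\bf 68} (2016).

\bibitem{kapovich} {\sc I. Kapovich.} A non-quasiconvexity embedding theorem for hyperbolic groups. {\em Math. Proc. Cambridge Philos. Soc.} {\bf 127} (1999).

\bibitem{kechris} {\sc A. Kechris.} {\em Classical descriptive set theory.} Springer (1995).

\bibitem{koppelberg} {\sc S. Koppelberg.} {\em Handbook of Boolean algebras, Vol. 1.} North-Holland (1989).

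\bibitem{linnell} {\sc P. Linnell.} The space of left orders of a group is either finite or uncountable. {\em Bull. London Math. Soc.} {\bf 43} (2011).

\bibitem{rafi} {\sc K. Mann \& K. Rafi.} Large-scale geometry of big mapping class groups. {\em Geom. Topol.} {\bf 27} (2023).

\bibitem{MR} {\sc K. Mann \& C. Rivas.} Group orderings, dynamics, and rigidity. {\em Ann. Inst. Fourier} {\bf 68} (2018).

\bibitem{matsumoto} {\sc S. Matsumoto.} Some remarks on foliated $S^1$ bundles. {\em Invent. Math.} {\bf 90} (1987).

\bibitem{navas} {\sc A. Navas.} On the dynamics of (left) orderable groups. {\em Ann. Inst. Fourier} {\bf 60} (2010).

\bibitem{NR} {\sc A. Navas \& C. Rivas}, with an appendix by {\sc A. Clay.} A new characterization of Conrad's property for group orderings, with applications. {\em Algebr. Geom. Topol.} {\bf 9} (2009).

\bibitem{rivas} {\sc C. Rivas.} On spaces of Conradian group orderings. {\em J. Group Theory} {\bf 13} (2010).

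\bibitem{free} {\sc C. Rivas.} Left-orderings on free products of groups. {\em J. Algebra} {\bf 350} (2012).

\bibitem{RT} {\sc C. Rivas \& R. Tessera.} On the space of left-orderings of virtually solvable groups. {\em Groups Geom. Dyn.} {\bf 10} (2016).

\bibitem{serre} {\sc J.-P. Serre.} {\em Trees.} Springer (1980).

\bibitem{sikora} {\sc A. Sikora.} Topology on the spaces of orderings of groups. {\em Bull. London Math. Soc.} {\bf 36} (2004).

\bibitem{su} {\sc H. L. Su.} Finitely generated positive cones in $F_n\times\Z$. Preprint (2026), arXiv:2608.31103.

\end{thebibliography}
\end{small}
\end{document}
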